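\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\vt}{\vartheta}
\newcommand{\ov}{\overline}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

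\title{Extremes of the stochastic heat equation with multiplicative L\'evy noise at large times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law, as $t\to\infty$, of the highest peak of the stochastic heat equation with multiplicative L\'evy white noise in a box of volume $e^{\rho t}$ in $\R^d$. On the lattice the limit is Fr\'echet, with the index $p$ that solves $p\ga'(p)-\ga(p)=\rho$, where $\ga$ is the moment Lyapunov exponent. For the supremum over the whole box the index freezes at $2/d$, and the transition takes place in a Gaussian window. The proof rests on a spectral gap for the equation acting on measures on $\R^d$. It also shows that $\ga$ is analytic and strictly convex, and it gives exact large-time asymptotics for the moments and the tail of the solution.

\medskip
\emph{MSC2020 subject classifications:} Primary: 60H15; 60G70; 60F10; secondary: 60K37, 60G51.
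\end{abstract}

\section{Introduction}\label{sect:intro}

This paper concerns the stochastic heat equation (SHE) on $\R^d$ with multiplicative L\'evy space-time white noise,
\begin{equation}\label{eq:SHE}
\partial_tY(t,x)=\tfrac12\Delta Y(t,x)+Y(t,x)\dot\Lambda(t,x),\qquad Y(0,\cdot)=1 .
\end{equation}
The noise is $\Lambda(\dd t,\dd x)=\int z\,(\omega-\nu)(\dd t,\dd x,\dd z)$, where $\omega$ is a Poisson random measure with atoms $(\tau_i,\eta_i,\zeta_i)$ and intensity $\nu=\dd t\,\dd x\,\la(\dd z)$, and $\la\ne0$ is a L\'evy measure on $(0,\infty)$. A drift would only multiply $Y$ by an exponential in $t$. Put $m_p=\int z^p\,\la(\dd z)$ and $\ov\la(z)=\la((z,\infty))$. Throughout we assume
\begin{equation}\label{eq:ass}
\int_{(0,1)}z^{1+2/d}\lvert\log z\rvert\,\la(\dd z)<\infty,\qquad
p_c:=\sup\Bigl\{p<1+\tfrac2d:\int_{[1,\infty)}z^p\,\la(\dd z)<\infty\Bigr\}>1 .
\end{equation}
This includes the one-sided $\al$-stable noises with $1<\al<\min(2,1+\frac2d)$.

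Let $g(t,x)=g_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, and for $\eps>0$ define
\begin{equation}\label{eq:chain}
u^\eps(s,x;t,y)=e^{-(t-s)\int_{[\eps,\infty)}z\,\la(\dd z)}\sum g(\tau_{i_1}-s,\eta_{i_1}-x)\,\zeta_{i_1}\,g(\tau_{i_2}-\tau_{i_1},\eta_{i_2}-\eta_{i_1})\cdots\zeta_{i_k}\,g(t-\tau_{i_k},y-\eta_{i_k}).
\end{equation}
The sum runs over chains $s<\tau_{i_1}<\dots<\tau_{i_k}<t$ of atoms of size at least $\eps$, and the empty chain contributes $g(t-s,y-x)$. We use three results of Berger, Chong and Lacoin \cite[Sect.~2 and Cor.~6.5]{BCL}, who build on \cite{BL}. First, $u^\eps$ converges in $L^1$ to an a.s.\ positive limit $u$ with mean $g$, and $Y(t,y)=\int u(0,x;t,y)\,\dd x$ solves \eqref{eq:SHE}. Second, for $r<p_c$ and $T<\infty$,
\begin{equation}\label{eq:mom}
\|u(s,x;t,y)\|_{L^r}\le C_{r,T}\,g(t-s,y-x),\qquad 0<t-s\le T .
\end{equation}
Third, the moment Lyapunov exponent $\ga(p)=\lim_{t\to\infty}t^{-1}\log\E[Y(t,0)^p]$ exists for $0<p<p_c$, and
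\begin{equation}\label{eq:strong}
\ga(p)<0=\ga(1),\qquad 0<p<1 .
\end{equation}

So far the peaks of $Y$ have been described in two separate regimes. For fixed $t$ and $|x|\to\infty$, Chong and Kevei treated additive noise in \cite{CKadd} and multiplicative noise in \cite{CKmult}. If the jumps are not too heavy, the tallest peaks are of the same order in both cases and have tail index $\frac2d$, and a second, lower layer of peaks is seen on $\Z^d$. For $t\to\infty$, the papers \cite{CK1,BCL} prove intermittency through bounds on $\ga$. Neither regime tells us how tall the peaks responsible for intermittency are, or how they relate to the two layers.

We answer both questions by letting the box grow exponentially in $t$. The main result is Theorem~\ref{thm:main} in Section~\ref{sect:growth}. It gives the limit law of the maximum, and it shows that the two layers are of the same order below an explicit exponential scale and separate above it. The tail estimates behind it are in Section~\ref{sect:tail} for $Y(t,x)$ and in Section~\ref{sect:spatial} for local suprema. Section~\ref{sect:proofs} contains the proofs.

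For Gaussian white noise in $d=1$, integrability gives $\ga$ explicitly \cite{DT,GL}, and space-time peaks and averages over exponentially large boxes are studied in \cite{KKX,KY}. A limit law for extremes needs tail probabilities up to a factor $1+o(1)$, which Lyapunov exponents do not provide. This obstacle is discussed in \cite{KKY}, where it is overcome for a time-independent potential on $\R$. For \eqref{eq:SHE} we have no formula for $\ga$, and to our knowledge even its differentiability was open. Our first result is the following.

\begin{theorem}\label{thm:moments}
(i) The function $\ga$ is real analytic on $(0,p_c)$ and $\ga''>0$. For each $p\in(0,p_c)$ there are $\sA(p)\in(0,\infty)$ and $\delta>0$ such that
\[
\E[Y(t,x)^p]=\sA(p)\,e^{\ga(p)t}\bigl(1+O(e^{-\delta t})\bigr),\qquad t\to\infty .
\]

(ii) The function $\rho(p)=p\ga'(p)-\ga(p)$ is strictly increasing and $\rho(0+)=0$. If $p_c=1+\frac2d$ or $\int_{[1,\infty)}z^{p_c}\,\la(\dd z)=\infty$, then it maps $(0,p_c)$ onto $(0,\infty)$.
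\end{theorem}

\begin{remark}
Our scheme of eigenfunction, spectral gap and precise large deviations follows the theory of products of random matrices \cite{GLP,BM}. There the state space is compact, whereas here the mass can spread out or split into distant parts. The Markov chain of spatial profiles appears for lattice polymers in \cite{BC}. The weighted norms in the proof of Theorem~\ref{thm:gap} are adapted from \cite{HM,HMS}. The proof of Lemma~\ref{lem:nolinear} adapts two ideas of Junk and Lacoin for polymers in weak disorder \cite{Junk,JL}: localization at overshoot times, and counting the times at which a peak can be created. The one-atom mechanism in Lemma~\ref{lem:spike} comes from \cite{CKadd,CKmult}.
\end{remark}

\section{Tail asymptotics}\label{sect:tail}

Let $Q_k=k+[0,1)^d$ for $k\in\Z^d$. For a signed measure $\sigma$, or a function viewed as a density, put
\[
N_p(\sigma)=\sum_k|\sigma|(Q_k)^p,\qquad \|\sigma\|_p=N_p(\sigma)^{1/p},\qquad \|\sigma\|_\infty=\sup_k|\sigma|(Q_k).
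\]
Let $\cM$ be the set of nonzero positive measures with $\|\mu\|_q<\infty$ for all $q>0$. Write
\[
(\mu Z_{s,t})(y)=\int\mu(\dd x)\,u(s,x;t,y),\qquad Z_t=Z_{0,t},\qquad P_tF(\mu)=\E[F(\mu Z_t)],\qquad \Psi_n=\bone_{Q_0}Z_n .
\]
Constants $c,C>0$ may change from line to line and never depend on $\mu\in\cM$.

\begin{lemma}\label{lem:basic}
Let $0<p<p_c$, let $T,n\ge1$ be integers, and put $b_p(n)=\sup_\mu\E[N_p(\mu Z_n)]/N_p(\mu)$.

(i) For $q<p_c$ and $t\le T$ we have $\E\|\mu Z_t\|_q^p\le C\|\mu\|_q^p$.

(ii) We have $c\,N_p(\mu)\,\E\|\Psi_n\|_\infty^p\le\E[N_p(\mu Z_{n+1})]\le C\,N_p(\mu)\,\E\|\Psi_n\|_{p\wedge1}^p$.

(iii) For every $q\in(0,\infty]$, each of $b_p(n)$, $\E\|\Psi_n\|_q^p$ and $\E\|\delta_0Z_n\|_q^p$ equals $e^{\ga(p)n+o(n)}$. Moreover, $b_p(n)\ge e^{\ga(p)n}$ and $\E\|\Psi_n\|_\infty^p\le Ce^{\ga(p)n}$. If $p\le1$, then $\E[N_p(\delta_0Z_n)]\ge ce^{\ga(p)n}$.

(iv) If $q<1<m$ and $qm<p_c$, then
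$\|N_q(\mu Z_T)-\E[N_q(\mu Z_T)]\|_{L^m}\le C\,N_q(\mu)^{1-c}\,\|\mu\|_\infty^{qc}$.
\end{lemma}

Part (iv) is a law of large numbers for spread-out profiles. To turn it into localization we need to know that $\ga$ is not linear near $0$, which does not follow from \eqref{eq:strong} and convexity.

\begin{lemma}\label{lem:nolinear}
For every $p\in(0,p_c)$ there is $q<p\wedge1$ with $\ga(q)/q<\ga(p)/p$.
\end{lemma}

For the rest of this section fix such $p$ and $q$. Write $\|\cdot\|=\|\cdot\|_p$, and write $\ga,\ga',\ga'',\rho$ for the values at $p$. A function $F$ on $\cM$ has \emph{degree} $z\in\mathbb C$ if it is measurable, invariant under translations by $\Z^d$, and satisfies $F(c\mu)=c^zF(\mu)$ for $c>0$. We set $F(0)=0$.

\begin{lemma}\label{lem:H}
There is an integer $T\ge1$ such that
\begin{equation}\label{eq:drift}
\E\|\mu Z_T\|_q^p\le\tfrac12e^{\ga T}\|\mu\|_q^p+C\|\mu\|_\infty^p .
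\end{equation}
For all $t\ge0$ and $r\in\{p,q\}$ we have $\E\|\mu Z_t\|_r^p\le Ce^{\ga t}\|\mu\|_r^p$, and $\limsup_ne^{-\ga n}\E\|\Psi_n\|_\infty^p>0$. There is a monotone function $H$ of degree $p$ such that $H^{1/(p\vee1)}$ is subadditive, $cN_p\le H\le CN_p$, and $P_TH=e^{\ga T}H$.
\end{lemma}

Fix $\theta>0$ with $\theta\le p/5$ and $2d\theta/q\le1/5$. For $2\theta<\Re z<p_c$, let $\cB_z$ be the Banach space of functions of degree $z$ with finite norm $\|F\|_\cB=[F]_0+[F]_\theta$, where
\[
[F]_0=\sup_\mu\frac{|F(\mu)|}{\|\mu\|^{\Re z-\theta}\|\mu\|_q^\theta},\qquad
[F]_\theta=\sup_{\mu\ne\mu'}\frac{|F(\mu)-F(\mu')|}{\|\mu+\mu'\|^{\Re z-2\theta}\,\|\mu+\mu'\|_q^\theta\,\|\mu-\mu'\|^\theta}.
\]
Both $H$ and $N_p$ belong to $\cB_p$. Put $U(\mu)=\|\mu\|^{p-\theta}\|\mu\|_q^\theta$.

\begin{theorem}\label{thm:gap}
The function $\ga$ extends analytically to a complex neighborhood of $p$, and $\ga''>0$. There are $\delta>0$ and a positive linear functional $\pi$ on $\cB_p$, with $\pi(H)=1$ and $|\pi(F)|\le C[F]_0$, such that
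\begin{equation}\label{eq:gap}
P_t(F\|\cdot\|^{\ii\xi})(\mu)=\|\mu\|^{\ii\xi}e^{\ga(p+\ii\xi)t}\bigl(\pi(F)H(\mu)+O(|\xi|U(\mu))\bigr)+O\bigl(e^{(\ga-\delta)t}U(\mu)\bigr),
\end{equation}
uniformly in $t\ge0$, $\mu\in\cM$, $\|F\|_\cB\le1$ and $|\xi|\le\delta$. For $\xi$ in a compact subset of $\R\setminus\{0\}$, the left-hand side is $O(e^{(\ga-\delta')t}U(\mu))$ for some $\delta'>0$.
\end{theorem}

Let $(S_i)_{i\in I}$ be a family of monotone seminorms on functions, indexed by a measure space and invariant as a whole under $\Z^d$. We call it \emph{admissible} if $\E\int S_i(\mu Z_1)^r\,\dd i\le CN_r(\mu)$ for $r$ near $p$ and
\[
F(\mu):=\E\int S_i(\mu Z_1)^p\,\dd i\ge c\|\mu\|_\infty^p .
\]
By \eqref{eq:mom}, the evaluations at the points of $\Z^d$ (with counting measure) and of $\R^d$ (with Lebesgue measure) are admissible. So is the single seminorm $\sup_{\Z^d}|f|$. From now on, \emph{cubes} have their vertices in $\Z^d$.

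\begin{lemma}\label{lem:LLT}
For an admissible family we have $F\in\cB_p$ and $\pi(F)>0$. As $t\to\infty$, uniformly in $y\in\R$ and in cubes $B$ of side at most $2t^2$,
\[
\int\P\bigl(S_i(\bone_BZ_t)>e^{\ga't+y}\bigr)\,\dd i=e^{-\ga}\pi(F)H(\bone_B)\,\frac{e^{-\rho t-py}}{p\sqrt{2\pi\ga''t}}\Bigl(e^{-y^2/(2\ga''t)}+o(1)\Bigr).
\]
\end{lemma}

This leads to a tail formula of Bahadur--Rao type \cite{BR}.

\begin{theorem}\label{thm:tail}
For $p\in(0,p_c)$ and $y=O(\sqrt t)$, as $t\to\infty$,
\[
\P\bigl(Y(t,x)>e^{\ga'(p)t+y}\bigr)\sim\frac{\sA(p)}{p\sqrt{2\pi\ga''(p)t}}\exp\Bigl(-\rho(p)t-py-\frac{y^2}{2\ga''(p)t}\Bigr).
\]
\end{theorem}

\section{Spatial supremum}\label{sect:spatial}

For a set $B$ let
\[
M_\Z(t,B)=\sup_{x\in B\cap\Z^d}Y(t,x),\qquad M_\R(t,B)=\sup_{x\in B}Y(t,x),\qquad p_*=\tfrac2d .
\]
Whenever $M_\R$ appears we assume that
\begin{equation}\label{eq:small}
m_\vt<\infty\quad\text{for some }\vt\in(0,1\wedge p_*).
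\end{equation}
Then $u$ is given at every point by \eqref{eq:chain} with $\eps=0$, and we use this version. For $d\ge2$ the condition is nearly necessary, since even the additive solution is locally unbounded when $\int_{(0,1)}z^{2/d}\,\la(\dd z)=\infty$ \cite[Sect.~4]{CKadd}. Note that $p_*<p_c$ holds automatically if $d\ge2$.

\begin{lemma}\label{lem:spike}
Assume \eqref{eq:small}.

(i) If $\vt<b\le p_*$ and $b<p_c$, then $\P(\sup\mu Z_1>v)\le CN_b(\mu)v^{-b}$ for all $v>0$. For $p<p_*\wedge p_c$, the seminorm $\sup_{\R^d}|f|$ is admissible.

(ii) If $p_*<p_c$, then, as $v/\|\mu\|_{p_*}\to\infty$,
\[
v^{p_*}\P(\sup\mu Z_1>v)=\frac{m_{p_*}}{2\pi}\,\E\int(\mu Z_1)(y)^{p_*}\,\dd y+o(N_{p_*}(\mu)).
\]
\end{lemma}

Let $\Phi$ denote the standard normal distribution function.

\begin{theorem}\label{thm:sup}
Let $t\to\infty$, and let $B$ be a cube with side in $[t^{3/2},t^2+1]$.

(i) For $p\in(0,p_c)$ there is $c_\Z(p)\in(0,\infty)$ such that, for $y=o(\sqrt t)$,
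\[
\P\bigl(M_\Z(t,B)>e^{\ga'(p)t+y}\bigr)\sim c_\Z(p)\,|B|\,t^{-1/2}e^{-\rho(p)t-py}.
\]

(ii) If $p<p_*\wedge p_c$, the same holds for $M_\R$, with a constant $c_\R(p)\in(0,\infty)$.

(iii) If $p_*<p_c$, $\log v=O(t)$ and $(\log v-\ga'(p_*)t)/\sqrt t\to s\in(-\infty,\infty]$, then
\[
\P(M_\R(t,B)>v)\sim\frac{m_{p_*}}{2\pi}\,\Phi\Bigl(\frac s{\sqrt{\ga''(p_*)}}\Bigr)\,|B|\,\E[Y(t,0)^{p_*}]\,v^{-p_*}.
\]
\end{theorem}

\section{Growth rate}\label{sect:growth}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $B_t=[0,R_t)^d$ and $v>0$. In (ii) and (iii) assume \eqref{eq:small}.

(i) If $|B_t|=e^{\rho(p)t}$ with $p\in(0,p_c)$, then
\[
\lim_{t\to\infty}\P\Bigl(M_\Z(t,B_t)\le v\,t^{-1/(2p)}e^{\ga'(p)t}\Bigr)=\exp\bigl(-c_\Z(p)v^{-p}\bigr).
\]

(ii) If in addition $p<\frac2d$, the same holds for $M_\R$, with $c_\R(p)$ in place of $c_\Z(p)$.

(iii) Let $\frac2d<p_c$ and $\rho_*=\rho(\frac2d)$. If $\log|B_t|=O(t)$ and $(\log|B_t|-\rho_*t)/\sqrt t\to s\in(-\infty,\infty]$, then
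\[
\lim_{t\to\infty}\P\Bigl(M_\R(t,B_t)\le v\bigl(|B_t|\,e^{\ga(2/d)t}\bigr)^{d/2}\Bigr)
=\exp\biggl(-\frac{m_{2/d}\,\sA(2/d)}{2\pi}\,\Phi\Bigl(\frac{ds}{2\sqrt{\ga''(2/d)}}\Bigr)v^{-2/d}\biggr).
\]
\end{theorem}

Suppose that $\frac2d<p_c$ and $|B_t|=e^{\rho t}$ with $0<\rho<\rho(p_c-)$. Then the ratio $M_\R/M_\Z$ is tight if $\rho<\rho_*$ and of order $t^{d/4}$ if $\rho=\rho_*$. It is exponentially large if $\rho>\rho_*$, because $r\mapsto(\rho(p)+\ga(r))/r$ attains its minimum $\ga'(p)$ only at $r=p$. Thus $\rho_*$ is the scale at which the two layers of \cite{CKmult} separate. For noises with all moments, the lattice index increases from $0$ to $1+\frac2d$ as $\rho$ runs through $(0,\infty)$, while the continuum index stops at $\frac2d$.

\begin{example}
Let $|B_t|=e^{\rho t}$ with $\rho>\rho_*$. If $d=1$, It\^o's isometry gives a renewal equation for $\E[Y(t,0)^2]$, from which $\ga(2)=m_2^2/4$ and $\sA(2)=2$. Hence $M_\R/(R_te^{m_2^2t/4})^{1/2}$ has the limit law $\exp(-m_2v^{-2}/\pi)$. If $d=2$, then $M_\R/|B_t|$ has the limit law $\exp(-m_1/(2\pi v))$, and the normalization contains no trace of intermittency. If $d\ge3$, then $\ga(\frac2d)<0$, so $M_\R$ is exponentially \emph{smaller} than the scale $|B_t|^{d/2}$ found at fixed times in \cite{CKadd,CKmult}.
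\end{example}

\begin{remark}
We do not treat noises with $p_c\le1$. If $\rho(p_c-)$ is finite, part (i) says nothing about $\rho\ge\rho(p_c-)$. The constants $c_\Z$ and $c_\R$ are expressed through $H$ and $\pi$ and are not explicit.
\end{remark}

\section{Proofs}\label{sect:proofs}

The following properties can be read off from \eqref{eq:chain} and pass to the $L^1$-limit.
\begin{itemize}
\item We have $Z_{r,s}Z_{s,t}=Z_{r,t}$, with independent factors. The law of $u$ is invariant under translations and time reversal. By shearing $\omega$, the law of $u(s,x;t,y)/g(t-s,y-x)$ depends only on $t-s$.
\item Adding an atom $(r,y',z)$ with $s<r<t$ increases $u(s,x;t,y)$ by $z\,u(s,x;r,y')\,u(r,y';t,y)$.
\item For an open box $D$, replace $g$ in \eqref{eq:chain} by the heat kernel $g^D$ killed outside $D$. This gives a martingale as $\eps\downarrow0$, dominated by $u^\eps$. Its limit $u^D\le u$ has mean $g^D$ and depends only on the noise in $D$.
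\end{itemize}
Minkowski's inequality, \eqref{eq:mom} and log-convexity of moments give, for $\varphi\ge0$, $0<r<p_c$ and $t\le T$,
\begin{equation}\label{eq:two}
C^{-1}\langle\mu*g_t,\varphi\rangle\le\|\langle\mu Z_t,\varphi\rangle\|_{L^r}\le C\langle\mu*g_t,\varphi\rangle .
\end{equation}
By the flow property, this holds for all $t\ge1$ with $C^t$ in place of $C$. Put $\hat\mu(y)=\sum_j\mu(Q_j)e^{-|y-j|}$. Then $\sum_k\hat\mu(k)^r\asymp\int\hat\mu^r\asymp N_r(\mu)$ for every $r>0$. Moreover, for $r<p_c$,
\begin{equation}\label{eq:hat}
\|(\mu Z_t)(Q_k)\|_{L^r}\le C\hat\mu(k)\quad(t\le T),\qquad \|(\mu Z_t)(y)\|_{L^r}\le C\hat\mu(y)\quad(\tfrac12\le t\le T).
\end{equation}

\subsection{Proofs for Sections \ref{sect:intro} and \ref{sect:tail}}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) Use \eqref{eq:hat} and Minkowski's inequality in $L^{r/q}$ with $r=p\vee q$.

(ii) Condition on the noise after time $1$, apply \eqref{eq:two}, and reverse time. This gives
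\begin{equation}\label{eq:conv}
\E[N_p(\mu Z_{n+1})]\asymp\E\sum_k\langle\mu*g_1,\Psi_n(\cdot-k)\rangle^p .
\end{equation}
The bracket lies between $c\sum_j\mu(Q_j)\Psi_n(Q_{j-k})$ and $C\sum_j\hat\mu(j)\Psi_n(Q_{j-k})$. For the lower bound keep only the largest cube mass of $\Psi_n$. For the upper bound use Young's inequality $\|a*b\|_{\ell^p}\le\|a\|_{\ell^p}\|b\|_{\ell^{p\wedge1}}$.

(iii) Let $\mu\in\{\delta_0,\bone_{Q_0}\}$. By \eqref{eq:two} we have $\E\|\mu Z_n\|_\infty^p\ge C^{-n}$, and for every $K'$ there is $K$ such that
\begin{equation}\label{eq:far}
\E\|\bone_{\{|x|>Kn\}}\,\mu Z_k\|_q^p\le e^{-K'n},\qquad 1\le k\le n .
\end{equation}
Hence the quantities $\E\|\mu Z_n\|_q^p$, $q\in(0,\infty]$, agree up to polynomial factors. The sequence $b_p$ is submultiplicative, so it has a growth rate $\tilde\ga$ and $b_p(n)\ge e^{\tilde\ga n}$. By (ii), $\E\|\Psi_n\|_q^p$ has the same rate. By \eqref{eq:conv}, $\E[N_p(\delta_0Z_{n+1})]\ge c\,\E[N_p(\Psi_n)]$, so $\E\|\delta_0Z_n\|_q^p$ has this rate too. Since $\|\delta_0Z_n\|_1$ has the law of $Y(n,0)$, we get $\tilde\ga=\ga(p)$. For $p\le1$, the last inequality and (ii) give $\E[N_p(\delta_0Z_{n+1})]\ge c\,b_p(n+1)$. Finally, iterating the lower bound in (ii) gives $b_p(k(n+1))\ge(c\,\E\|\Psi_n\|_\infty^p)^k$. Letting $k\to\infty$,
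\begin{equation}\label{eq:super}
c\,\E\|\Psi_n\|_\infty^p\le e^{\ga(p)(n+1)} .
\end{equation}

(iv) Let $X_k=(\mu Z_T)(Q_k)$, and define $X_k^L\le X_k$ in the same way from $u^D$ with $D=k+(-L,L+1)^d$. Gaussian bounds give $\E[X_k-X_k^L]\le Ce^{-L}\hat\mu(k)$. Interpolating with \eqref{eq:hat},
\[
\sum_k\|X_k^q-(X_k^L)^q\|_{L^m}\le\sum_k\|X_k-X_k^L\|_{L^{qm}}^q\le Ce^{-cL}N_q(\mu).
\]
The $X_k^L$ split into $(2L+1)^d$ classes of independent variables. Let $m'=m\wedge2$ and $x=\|\mu\|_\infty^q/N_q(\mu)$. By the Marcinkiewicz--Zygmund inequality, the centered sum of the $(X_k^L)^q$ has $L^m$-norm at most
\[
CL^d\Bigl(\sum_k\hat\mu(k)^{qm'}\Bigr)^{1/m'}\le CL^dx^{1-1/m'}N_q(\mu).
\]
Now take $L=\lceil\log(e/x)\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nolinear}]
The function $\ga(p)/p$ is continuous and nondecreasing. If the lemma fails, it equals a constant $\bar\ga$ on a maximal interval $(0,p_0]$, and $p_0<1$ by \eqref{eq:strong}. Put $\tilde Z_n=e^{-\bar\ga n}Z_n$ and $W_n=\delta_0\tilde Z_n$. Fix $p<p_0<r<1$, and note that $\ga(r)>r\bar\ga$.

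\emph{Step 1: a maximal inequality.} Let $a_n=\E\|W_n\|_1^{p_0}=e^{o(n)}$. By concavity, $\E\|\mu\tilde Z_j\|_1^{p_0}\ge\|\mu\|_1^{p_0}a_j$. Hence, for a stopping time $\tau$ and $\eps>0$,
\[
\infty>\sum_ne^{-\eps n}a_n\ge\E\bigl[e^{-\eps\tau}\|W_\tau\|_1^{p_0};\tau<\infty\bigr]\sum_je^{-\eps j}a_j .
\]
Dividing and letting $\eps\downarrow0$, we obtain
\begin{equation}\label{eq:max}
a_n\le1,\qquad \P\Bigl(\sup_n\|W_n\|_1\ge v\Bigr)\le v^{-p_0}.
\end{equation}

\emph{Step 2: a large $r$-norm produces a large mass.} By Lemma~\ref{lem:basic} (ii) and (iii), there is an integer $T$ such that $\E[N_r(\mu\tilde Z_T)]\ge5N_r(\mu)$ for all $\mu$. Parts (iv) and (i) of that lemma then give, for a large constant $M$,
\begin{equation}\label{eq:grow}
\P\bigl(N_r(\mu\tilde Z_T)<2N_r(\mu)\bigr)\le C\Bigl(\frac{\|\mu\|_\infty^r}{N_r(\mu)}\Bigr)^c,\qquad
\E\bigl[N_r(\mu\tilde Z_T)\wedge MN_r(\mu)\bigr]\ge2N_r(\mu).
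\end{equation}
Let $\|\mu\|_r=1$, and let $E_k$ be the event that $N_r(\mu\tilde Z_{jT})\ge2^j$ and $\|\mu\tilde Z_{jT}\|_\infty<\delta$ for all $j\le k$. On $E_k$ we have $N_{p_0}(\mu\tilde Z_{kT})\ge2^k\delta^{p_0-r}$, whereas the mean of this variable is at most $e^{o(k)}N_{p_0}(\mu)$. So $\P(E_k)\to0$. By \eqref{eq:grow}, the probability that the sequence $(E_k)$ first fails through the condition on $N_r$ is at most $C\sum_k(\delta^r2^{-k})^c$, which is below $\frac12$ for small $\delta$. Thus, for every $\mu$,
\[
\P\Bigl(\sup_k\|\mu\tilde Z_{kT}\|_\infty\ge\delta\|\mu\|_r\Bigr)\ge\tfrac12 .
\]
Put $X_k=N_r(W_{kT})$. The strong Markov property and \eqref{eq:max} now yield
\begin{equation}\label{eq:maxr}
\P\Bigl(\sup_kX_k>v\Bigr)\le Cv^{-p_0/r}.
\end{equation}

\emph{Step 3: counting.} Let $v>1$ and $\tau=\inf\{k:X_k>v\}$. By \eqref{eq:grow}, the mean of $X_{k\wedge\tau}\wedge Mv$ increases in step $k$ by at least $\E[X_k;\tau>k]$. With \eqref{eq:maxr} this gives
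\begin{equation}\label{eq:count}
\sum_k\E[X_k;\tau>k]\le\E\Bigl[\sup_kX_k\wedge Mv\Bigr]\le Cv^{1-p_0/r}.
\end{equation}
On the other hand, $\E[N_p(W_{kT})]\ge c$ by Lemma~\ref{lem:basic} (iii). Let $1\le k\le n$ and $\Gamma=\{j\in\Z^d:|j|\le Kn\}$ with $K$ large. By \eqref{eq:far}, \eqref{eq:max}, \eqref{eq:maxr} and H\"older's inequality,
\[
\E\Bigl[\sum_{j\in\Gamma}W_{kT}(Q_j)^p;\tau>k\Bigr]\ge c-e^{-n}-Cn^d\,\E\bigl[\|W_{kT}\|_1^p;\tau\le k\bigr]\ge c-e^{-n}-Cn^dv^{-(p_0-p)/r}.
\]
For $v=n^{(d+1)r/(p_0-p)}$ and large $n$, the right-hand side is at least $c/2$. H\"older's inequality then gives $\E[X_k;\tau>k]\ge c\,n^{-d(r/p-1)}$, and \eqref{eq:count} becomes
\[
c\,n^{1-d(r/p-1)}\le Cn^{(d+1)(r-p_0)/(p_0-p)} .
\]
This is false for large $n$ if we first choose $p$ close to $p_0$ and then $r$ much closer to $p_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
Since $\ga(q)/q<\ga/p$, we can choose $T$ with $(4b_q(T))^{p/q}\le\frac12e^{\ga T}$. Lemma~\ref{lem:basic} (iv) with $m=p/q$ gives
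\[
\|N_q(\mu Z_T)\|_{L^{p/q}}\le2b_q(T)N_q(\mu)+C\|\mu\|_\infty^q,
\]
and \eqref{eq:drift} follows.

Put $x_n=e^{-\ga n}\E\|\Psi_n\|_q^p$ and $y_n=e^{-\ga n}\E\|\Psi_n\|_\infty^p$. Then $x_{n+T}\le\frac12x_n+Cy_n$. As $y_n$ is bounded, so is $x_n$, and Lemma~\ref{lem:basic} (ii) gives $b_p(n)\le Ce^{\ga n}$. This proves the moment bound for $r=p$, and iterating \eqref{eq:drift} proves it for $r=q$. Lemma~\ref{lem:basic} (i) covers the times in between. Furthermore, $x_n\ge c$ by Lemma~\ref{lem:basic} (ii) and (iii). So $\limsup y_n>0$ along each residue class modulo $T$.

It follows that $H_0=\limsup_ne^{-\ga nT}P_{nT}N_p$ lies between $cN_p$ and $CN_p$. By the reverse Fatou lemma, $P_TH_0\ge e^{\ga T}H_0$. Hence $e^{-\ga nT}P_{nT}H_0$ increases to a function $H\le CN_p$ with $P_TH=e^{\ga T}H$. Monotonicity and subadditivity are inherited from $N_p$, using Minkowski's inequality if $p>1$.
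\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $\sP=e^{-\ga T}P_T$, $V=\|\cdot\|_q^p/H$ and $a=\theta/p\le\frac15$, so that $U\asymp HV^a$. For a starting point $\mu$ write $\mu_n=\mu Z_{nT}$. Let $\hat\P$ be the law of the noise weighted by the martingale $e^{-\ga nT}H(\mu_n)/H(\mu)$. By \eqref{eq:drift},
\begin{equation}\label{eq:V}
\hat\E[V(\mu_1)]\le\tfrac12V(\mu)+C_0,\qquad \hat\E[V(\mu_1)^a]\le2^{-a}V(\mu)^a+C_0^a .
\end{equation}
Fix $K\ge4C_0$ with $(1-2^{-a})K^a\ge4C_0^a$, and call $\mu$ \emph{localized} if $V(\mu)\le K$. In that case $\|\mu\|_q\le C\|\mu\|_\infty$, because $N_p\le N_q\|\cdot\|_\infty^{p-q}$. After translating and scaling we may then assume that $\mu(Q_0)=\|\mu\|_\infty=1$. We call such a $\mu$ \emph{normalized}.

\emph{Step 1: three close atoms.} Fix a compact $J\subset(0,\infty)$ with $\la(J)>0$. For small $\eps$ put
\[
J_i=\bigl(\tfrac12+2i\eps,\tfrac12+(2i+1)\eps\bigr)\times[0,\sqrt\eps)^d\times J,\qquad i=1,2,3 .
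\]
Let $O$ be the event that these three sets contain no atom, so that $\P(O)\to1$ as $\eps\to0$. Let $\bx=(s_i,y_i,z_i)_{i\le3}\in\mathbf J=J_1\times J_2\times J_3$, and let $Z^\bx$ be $Z_T$ after adding these three atoms. Considering only configurations with exactly one atom in each $J_i$, we have for $G\ge0$
\begin{equation}\label{eq:mecke}
\E[G(Z_T)]\ge\int_{\mathbf J}\E[G(Z^\bx);O]\,\nu^{\otimes3}(\dd\bx).
\end{equation}
For a signed measure $\sigma$ we can write $\sigma Z^\bx=w_\sigma\Xi+\Gamma_\sigma$, where
\[
w_\sigma=z_1z_2z_3\,(\sigma Z_{s_1})(y_1)\,u(s_1,y_1;s_2,y_2)\,u(s_2,y_2;s_3,y_3),\qquad \Xi=\delta_{y_3}Z_{s_3,T},
\]
and $\Gamma_\sigma$ collects the terms that use at most two of the new atoms. The four random factors of $w_\sigma\Xi$ are independent. Each term of $\Gamma_\sigma$ contains at most one propagator over a time of order $\eps$. So \eqref{eq:mom} and Lemma~\ref{lem:basic} (i) give, for normalized $\mu$, $r<p_c$ and $q'\in\{p,q\}$,
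\begin{equation}\label{eq:sizes}
\|w_\mu\|_{L^r}\asymp\eps^{-d},\qquad \E\|\Xi\|_{q'}^r\asymp1,\qquad \E\|\Gamma_\sigma\|_{q'}^r\le C\bigl(\eps^{-d/2}\|\sigma\|_{q'}\bigr)^r .
\end{equation}

\emph{Step 2: contraction.} Let $\sigma$ be a signed measure with $|\sigma|\in\cM$, driven by the same noise as $\mu$. Put
\[
D_n=\inf_{h\in\R}H(|\sigma_n-h\mu_n|)/H(\mu_n).
\]
Since $|\sigma Z_T|\le|\sigma|Z_T$, since $H$ is monotone and since $\sP H=H$, we have $\hat\E[D_1]\le D_0$. We claim that for some $\kappa_0>0$,
\begin{equation}\label{eq:hit}
\hat\P(D_1\le D_0/16)\ge\kappa_0\qquad\text{if $\mu$ is localized.}
\end{equation}
We may assume that $\mu$ is normalized and $D_0>0$. After subtracting a multiple of $\mu$, we may also assume that $\|\sigma\|^p\le CD_0$. Fix $\bx$ and take $h=(\sigma Z_{s_1})(y_1)/(\mu Z_{s_1})(y_1)$. Then $w_\sigma=hw_\mu$, and therefore
\[
\sigma Z^\bx-h\mu Z^\bx=\Gamma_\sigma-h\Gamma_\mu .
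\]
By the Paley--Zygmund inequality, the three random factors of $w_\mu$ and the mass $\Xi(Q_0)$ all exceed half their means with probability at least some $c_0>0$ that does not depend on $\eps$. Intersect this event with $O$ and with the upper bounds that Markov's inequality gives from \eqref{eq:hat} and \eqref{eq:sizes}. With probability at least $c_0/2$ we then have
\[
\|\mu Z^\bx\|\ge c\eps^{-d},\qquad |h|\le C\|\sigma\|,\qquad \|\Gamma_\sigma-h\Gamma_\mu\|\le C\eps^{-d/2}\|\sigma\|.
\]
On this event $D_1\le C\eps^{dp/2}D_0$ and $H(\mu Z^\bx)\ge cH(\mu)$. Fixing a small $\eps$ and using \eqref{eq:mecke} proves \eqref{eq:hit}.

By H\"older's inequality, an event of probability $x$ on which $D_1\le D_0/16$ gives
\[
\hat\E[(D_1/D_0)^{1/4}]\le\tfrac12x+(1-x)^{3/4}\le1-\tfrac14x .
\]
So this expectation is at most $1$ for all $\mu$, and at most $1-\kappa_0/4$ for localized $\mu$. Since $5a\le1$, H\"older's inequality and \eqref{eq:V} give, for small $\beta>0$ and all $\mu$,
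\begin{align*}
\hat\E\bigl[D_1^a(1+\beta V(\mu_1))^a\bigr]&\le D_0^a\,\hat\E[(D_1/D_0)^{1/4}]^{4a}\bigl(1+\beta(\tfrac12V(\mu)+C_0)\bigr)^a\\
&\le(1-c)D_0^a(1+\beta V(\mu))^a .
\end{align*}
Iterating and returning to $\P$, we obtain
\begin{equation}\label{eq:contr}
e^{-\ga nT}\,\E\Bigl[\|\mu_n\|^{p-2\theta}\|\mu_n\|_q^\theta\inf_h\|\sigma_n-h\mu_n\|^\theta\Bigr]\le Ce^{-cn}\|\mu\|^{p-2\theta}\|\mu\|_q^\theta\|\sigma\|^\theta .
\end{equation}

\emph{Step 3: the Doeblin--Fortet inequality.} Let $z=p+\ii\xi$ and $F\in\cB_z$. We show that
\begin{equation}\label{eq:DF}
[\sP^nF]_0\le C[F]_0,\qquad [\sP^nF]_\theta\le Ce^{-cn}[F]_\theta+C[F]_0 ,
\end{equation}
where $C$ may depend on $\xi$. The first bound follows from Lemma~\ref{lem:H} and H\"older's inequality. For the second, put $\al=\mu+\mu'$ and $\sigma=\mu-\mu'$. Let $h$ minimize $\|\sigma_n-h\al_n\|$. As $|\sigma_n|\le\al_n$, we can take $|h|\le1$. Minimality also gives $|h|\,\|\al_n\|\le C\|\sigma_n\|$.

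Compare $\mu_n$ with $\frac{1+h}2\al_n$ and $\mu_n'$ with $\frac{1-h}2\al_n$. The two differences are $\pm\frac12(\sigma_n-h\al_n)$, and $x\mapsto x^z$ is $\theta$-H\"older on $[0,1]$. Hence
\[
|F(\mu_n)-F(\mu'_n)|\le C\|\al_n\|^{p-2\theta}\|\al_n\|_q^\theta\Bigl([F]_\theta\|\sigma_n-h\al_n\|^\theta+[F]_0\|\sigma_n\|^\theta\Bigr).
\]
Take expectations. Apply \eqref{eq:contr}, with $\al$ in place of $\mu$, to the first term, and Lemma~\ref{lem:H} with H\"older's inequality to the second. This proves \eqref{eq:DF}.

\emph{Step 4: decay of $[\,\cdot\,]_0$.} Let $\|F\|_\cB\le1$ and $F_n=\sP^nF$. By \eqref{eq:DF}, $\|F_n\|_\cB\le L$ for a constant $L$. We show that, uniformly in $F$,
\begin{equation}\label{eq:decay}
[F_n]_0\to0\quad\text{if }\xi\ne0,\qquad \inf_{h\in\mathbb C}[F_n-hH]_0\to0\quad\text{if }\xi=0 .
\end{equation}
For normalized $\mu$ put $\chi(\bx)=c_1\eps^{-dp}H(\mu)/\E[w_\mu^p]$. By \eqref{eq:sizes} we can choose $c_1$ so that $\chi\le1$. Define
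\[
\sR G(\mu)=e^{-\ga T}\int_{\mathbf J}\chi(\bx)\,\E[G(\mu Z^\bx);O]\,\nu^{\otimes3}(\dd\bx),
\]
and carry this kernel over to all localized $\mu$ by translation and scaling. By \eqref{eq:mecke}, $0\le\sR\le\sP$.

For $G\in\cB_z$, H\"older's inequality and \eqref{eq:sizes} allow us to drop first $O$ and then $\Gamma_\mu$. As $\eps\to0$, this gives $\E[G(\mu Z^\bx);O]=\E[w_\mu^z]\,\E[G(\Xi)]+o(\eps^{-dp})\|G\|_\cB$. Writing $\operatorname{avg}$ for the average over $\mathbf J$, we get, uniformly in normalized $\mu$,
\begin{equation}\label{eq:R}
\sR G(\mu)=\kappa H(\mu)\Bigl(\operatorname{avg}\frac{\E[w_\mu^z]}{\E[w_\mu^p]}\,\E[G(\Xi)]+o(1)\|G\|_\cB\Bigr),
\end{equation}
where $\kappa=\kappa(\eps)>0$ does not depend on $\mu$. Put $\ell(G)=\operatorname{avg}\E[G(\Xi)]$. Then $\ell(H)\asymp1$ and $\ell(HV^a)\le C$.

If $\xi=0$, the average in \eqref{eq:R} equals $\ell(G)$. If $\xi\ne0$, shear invariance shows that the averaged quantity depends on $y_2$ only through the phase
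\[
\bigl(g(s_2-s_1,y_2-y_1)\,g(s_3-s_2,y_3-y_2)\bigr)^{\ii\xi}.
\]
By scaling and compactness, the $y_2$-average of this phase has modulus at most $1-c_\xi$, with $c_\xi>0$ independent of $\eps$. So the average in \eqref{eq:R} has modulus at most $(1-c_\xi)\ell(|G|)$.

Let $\xi\ne0$ and $\eta>0$, and put $U_\beta=H(1+\beta V^a)$. Suppose that $|F_n|\le MU_\beta$ with $M\ge\eta$. At localized $\mu$ we have $|F_{n+1}|\le M(\sP U_\beta-\sR H)+|\sR F_n|$. Therefore
\[
\frac{|F_{n+1}|}H\le M\Bigl(1+\beta(2^{-a}V^a+C_0^a)-\kappa\ell(H)+\kappa(1-c_\xi)(\ell(H)+C\beta)+o(\kappa)\Bigr)+o(\kappa)L .
\]
Choose $\eps$ so small that the two $o(\kappa)$-terms together are at most $M\kappa c_\xi\ell(H)/2$, and then choose $\beta$ small. We get $|F_{n+1}|\le(1-c)MU_\beta$ at localized $\mu$. At all other $\mu$ the same bound follows from \eqref{eq:V} alone. Thus $|F_n|\le\eta U_\beta$ for all large $n$, and $\eta$ was arbitrary.

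For $\xi=0$ we may take $F$ real. We use the identity \cite[Lemma~2.1]{HM}
\[
\inf_h\sup_\mu\frac{|F_n-hH|}{U_\beta}(\mu)=\sup_{\mu,\mu'}\frac{|(F_n/H)(\mu)-(F_n/H)(\mu')|}{2+\beta V(\mu)^a+\beta V(\mu')^a}.
\]
Suppose that this quantity is at most $M$, where $M\ge\eta$. After subtracting a bounded multiple of $H$ we have $|F_n|\le MU_\beta$. If $V(\mu)^a+V(\mu')^a\ge K^a$, then \eqref{eq:V} bounds the quotient for $F_{n+1}$ by $(1-c)M$. Otherwise both points are localized, and the term $\kappa\ell(F_n)$ from \eqref{eq:R} cancels in the difference. The numerator for $F_{n+1}$ is then at most
\[
M\Bigl(2+\beta\bigl(2^{-a}V(\mu)^a+2^{-a}V(\mu')^a+2C_0^a\bigr)-2\kappa\ell(H)+o(\kappa)\Bigr)+o(\kappa)L .
\]
Choosing $\eps$ and then $\beta$ as before completes the proof of \eqref{eq:decay}.

\emph{Step 5: perturbation.} Apply \eqref{eq:DF} to $F_n$, or to $F_n-hH$, and use \eqref{eq:decay}. It follows that $\sP$ has spectral radius less than $1$ on $\cB_{p+\ii\xi}$ for $\xi\ne0$, and also on $\cB_p/\mathbb CH$. Hence on $\cB_p$ the powers $\sP^n$ converge exponentially fast to a projection $F\mapsto\pi(F)H$. The functional $\pi$ is positive, and $|\pi(F)|\le C[F]_0$ by \eqref{eq:DF}.

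By Lemma~\ref{lem:basic} (i) and H\"older's inequality, $P_s$ is bounded on $\cB_z$, uniformly in $s\le T$ and locally uniformly in $z$. On $\cB_p$ it commutes with the projection, so it acts on $H$ and on $\pi$ by the same positive scalar. This scalar is multiplicative and locally bounded in $s$, so it equals $e^{\ga s}$.

Multiplication by $\|\cdot\|^{z-p}$ is an isomorphism from $\cB_p$ onto $\cB_z$, with locally uniform bounds. Conjugating $P_s$ by it gives operators on $\cB_p$,
\[
L_{z,s}F(\mu)=\E\bigl[F(\mu Z_s)\,(\|\mu Z_s\|/\|\mu\|)^{z-p}\bigr].
\]
They are locally bounded and pointwise holomorphic in $z$. By Cauchy's formula they are therefore holomorphic in operator norm. By the perturbation theory of a simple isolated eigenvalue \cite[Ch.~VII]{Kato}, for $z$ near $p$,
\[
L_{z,T}^n=e^{nT\tilde\ga(z)}\Pi_z+O(e^{nT(\ga-\delta)}),
\]
with $\tilde\ga$ and $\Pi_z$ holomorphic. Apply this to $F=N_p$ and $\mu=\bone_{Q_0}$. Lemma~\ref{lem:basic} (iii) shows that $\tilde\ga(z)=\ga(z)$ for real $z$. Writing $t=nT+s$ and using $\Pi_zL_{z,s}=e^{\ga s}\Pi_p+O(|z-p|)$ gives \eqref{eq:gap}. The bound on compact subsets of $\R\setminus\{0\}$ follows from the continuity of $\xi\mapsto L_{p+\ii\xi,T}$.

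It remains to show that $\ga''>0$. Near $z=p$, the function $\log\E\|\Psi_{nT}\|^z-nT\ga(z)$ is holomorphic and bounded uniformly in large $n$. So, under the law weighted by $\|\Psi_{nT}\|^p$, the variance of $\log\|\Psi_{nT}\|$ is $nT\ga''+O(1)$. If $\ga''=0$, these variables are tight after centering. But their characteristic functions tend to $0$ at every $\xi\ne0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LLT}]
For $z=p+\ii\xi$ put $F_z(\mu)=\E\int S_i(\mu Z_1)^z\,\dd i$. We have $|x^z-y^z|\le C(x+y)^{p-\theta}|x-y|^\theta$. Together with the seminorm property and H\"older's inequality, this gives
\[
|F_z(\mu)-F_z(\mu')|\le C\|\mu+\mu'\|^{p-\theta}\|\mu-\mu'\|^\theta .
\]
Thus $G_\xi=F_z\|\cdot\|^{-\ii\xi}$ is bounded in $\cB_p$ for bounded $\xi$. Next, $|x^{\ii\xi}-1|\le C|\xi|(x^\eps+x^{-\eps})$. For small $\eps$, interpolating $N_{p-\eps}$ between $N_p$ and $N_q$ gives
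\[
|G_\xi-F|\le C|\xi|\bigl(N_{p+\eps}\|\cdot\|^{-\eps}+N_{p-\eps}\|\cdot\|^{\eps}\bigr)\le C|\xi|\,U .
\]
Hence $\pi(G_\xi)=\pi(F)+O(|\xi|)$. Moreover, $\pi(F)>0$ by Lemma~\ref{lem:H}, because $F\ge c\|\cdot\|_\infty^p$.

Let $\mu=\bone_B$. By the choice of $\theta$ we have $U(\mu)\le Ct^{1/5}H(\mu)$, and $\log\|\mu\|=O(\log t)$. The finite measure
\[
\varrho(\dd x)=\frac{e^{-\ga(t-1)}}{H(\mu)}\,e^{px}\int\P(\log S_i(\mu Z_t)\in\dd x)\,\dd i
\]
has Fourier transform $e^{-\ga(t-1)}P_{t-1}F_z(\mu)/H(\mu)$. Let $\psi$ be integrable with compactly supported Fourier transform. Fourier inversion and Theorem~\ref{thm:gap} give, uniformly in $y$,
\[
\sqrt{2\pi\ga''t}\int\psi(x-\ga't-y)\,\varrho(\dd x)=\pi(F)\,e^{-y^2/(2\ga''t)}\int\psi+o(1).
\]
Here the error $O(|\xi|U)$ in \eqref{eq:gap} contributes $O(t^{1/5-1/2})$. As in \cite{Stone}, the formula extends to $\psi(x)=e^{-px}\bone_{\{x>0\}}$ by approximation from above and below. This is the claim.
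\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
(i) Analyticity and $\ga''>0$ are part of Theorem~\ref{thm:gap}. Let $F$ come from the point evaluations on $\Z^d$ or on $\R^d$. Let $B$ be a cube of side $L\ge t^{3/2}/2$, and put $h_L=H(\bone_B)/L^d\asymp1$.

Take $K$ large and use \eqref{eq:two}. At points of $B$ farther than $Kt$ from $\partial B$, the $p$th moments of $\bone_BZ_t$ and $Y(t,\cdot)$ agree up to a factor $1+O(e^{-t})$. The points outside $B$ that are farther than $Kt$ from it contribute $O(e^{-t}L^d\E[Y(t,0)^p])$ in total. Everywhere we have $\bone_BZ_t\le Y(t,\cdot)$. Hence
\[
P_{t-1}F(\bone_B)=L^d\,\E[Y(t,0)^p]\bigl(1+O(t/L+e^{-t})\bigr).
\]
Comparing with \eqref{eq:gap} at $\xi=0$,
\[
e^{-\ga t}\,\E[Y(t,0)^p]\bigl(1+O(t/L+e^{-t})\bigr)=e^{-\ga}h_L\pi(F)+O(L^{1/10}e^{-\delta t}).
\]
Use the same $L=\lceil e^{\delta t}\rceil$ for all times in $[t,t+1]$. This shows that $e^{-\ga t}\E[Y(t,0)^p]$ converges exponentially fast to a limit $\sA(p)\in(0,\infty)$. Taking $t=\sqrt L$ then shows, for both choices of $F$, that
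\begin{equation}\label{eq:h}
h_L\to h\in(0,\infty),\qquad e^{-\ga}h\,\pi(F)=\sA(p).
\end{equation}

(ii) We have $\rho'(p)=p\ga''(p)>0$. For $p\le1$, concavity makes $\E\|\delta_0Z_n\|_1^p$ supermultiplicative. So $0\ge\ga(p)\ge\log\E\|\delta_0Z_1\|_1^p$, and the right-hand side tends to $0$ as $p\downarrow0$. By convexity, $0\le\rho(p)\le\ga(2p)-2\ga(p)\to0$.

Since $\rho(p)=p^2(\ga(p)/p)'$, it remains to show that $\ga(p)\to\infty$ as $p\uparrow p_c$. By Jensen's inequality, the constant in \eqref{eq:super} is uniform in $p\ge1$. So it suffices that $\E[\Psi_1(Q_0)^{p_c}]=\infty$. By conditional Jensen we may replace $u$ by $u^\eps$, and then $(\sum x_i)^{p_c}\ge\sum x_i^{p_c}$ applies to \eqref{eq:chain}. If $\int_{[1,\infty)}z^{p_c}\,\la(\dd z)=\infty$, the one-atom chains give an infinite mean. If $p_c=1+\frac2d$, the two-atom chains do, because $g^{1+2/d}$ is not integrable near the origin.
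\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
For a cube $B$, let $B^-\subset B\subset B^+$ be the cubes obtained by moving the faces by $r_t=\lceil t^{5/4}\rceil$. Let $B$ have side $\lceil t^2\rceil$. We have $\E[Y(t,x)-(\bone_BZ_t)(x)]\le e^{-ct^{3/2}}$ for $x\in B^-$, and the sum of $\E[(\bone_BZ_t)(x)]$ over lattice points $x\notin B^+$ obeys the same bound. So, for $|\log v|=O(t)$ and up to an error $e^{-ct^{3/2}}$, the sum $\sum_x\P((\bone_BZ_t)(x)>v)$ lies between $|B^-|\,\P(Y(t,0)>v(1+1/t))$ and $|B^+|\,\P(Y(t,0)>v)$. Now apply Lemma~\ref{lem:LLT} and \eqref{eq:h}.
\end{proof}

\subsection{Proofs for Section \ref{sect:spatial}}

\begin{proof}[Proof of Lemma \ref{lem:spike}]
Put $\varphi(s,y)=e^{-m_1(1-s)}(\mu Z_s)(y)$. Splitting each chain at its last atom gives
\begin{equation}\label{eq:last}
(\mu Z_1)(x)=\bigl(\varphi(\tfrac12,\cdot)*g_{1/2}\bigr)(x)+\sum_{1/2<\tau_i<1}\zeta_i\,\varphi(\tau_i,\eta_i)\,g(1-\tau_i,x-\eta_i).
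\end{equation}
Let $X_i^k$ be the supremum of the $i$th summand over $Q_k$, and $X_i$ its supremum over $\R^d$. Let $I_k$ be the supremum of the first term over $Q_k$. By \eqref{eq:hat}, $\|I_k\|_{L^r}\le C\hat\mu(k)$ for $r<p_c$.

We start with a counting estimate. Choose $b'>b$ and $m>1$ with $mb'<p_c$, so that $\ov\la(x)\le C(x^{-\vt}\wedge x^{-b'})$. Let $\psi\ge0$ be predictable with $\|\psi(s,y)\|_{L^{mb'}}\le f(y)$. Let $A_w$ be the compensator, at time $1$, of the number of atoms with $\frac12<\tau_i<1$ and $\zeta_i\psi(\tau_i,\eta_i)(1-\tau_i)^{-d/2}>w$. With $x=f(y)s^{-d/2}/w$, Minkowski's inequality gives
\begin{equation}\label{eq:A}
\|A_w\|_{L^m}\le C\int_{\R^d}\int_0^1(x^\vt\wedge x^{b'})\,\dd s\,\dd y\le Cw^{-b}\int f(y)^b\,\dd y .
\end{equation}
In the last step we bound the minimum by $x^b$ if $b<p_*$, and we rescale $s$ if $b=p_*$.

(i) Fix $k$ and scale $\mu$ so that $\hat\mu(k)=1$. We have $\hat\mu(y)\le e^{|y-k|}$ and $\sup_{x\in Q_k}g(s,x-y)\le Cs^{-d/2}e^{-2|y-k|}$ for $s\le1$. So \eqref{eq:A} applies with $f(y)=Ce^{-|y-k|}$ and gives $\E\#\{i:X_i^k>w\}\le Cw^{-b}$.

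Choose $r$ with $b<\vt r<p_c$, and let $w\ge1$ and $\Sigma_k(w)=\sum_iX_i^k\bone_{\{X_i^k\le w\}}$. The $r$th powers of these summands have total mean at most $Cw^{r-b}$. The compensator of $\Sigma_k(w)$ is at most $w^{1-\vt}$ times that of $\sum_i(X_i^k)^\vt$. The latter is bounded in $L^r$ by Minkowski's inequality, since $\vt r<p_c$ and $\vt<p_*$.

For a Poisson sum $\Sigma$ of nonnegative predictable terms $Y_i$ with compensator $A$, one has $\E[\Sigma^r]\le C(\E\sum Y_i^r+\E[A^r])$. This follows from $(x+y)^r-x^r\le C(x^{r-1}y+y^r)$ and H\"older's inequality. Hence
\begin{equation}\label{eq:smallsum}
\P(I_k+\Sigma_k(w)>v)\le Cv^{-\vt r}+Cv^{-r}w^{r-b}.
\end{equation}
Taking $w=v$ and undoing the scaling, we get $\P(\sup_{Q_k}\mu Z_1>v)\le C(\hat\mu(k)/v)^b$. Summing over $k$ proves the first claim. Integrating in $v$ before summing gives $\E[(\sup\mu Z_1)^p]\le CN_p(\mu)$ for $p<b$. The lower bound needed for admissibility follows from \eqref{eq:two}.

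(ii) Let $b=p=p_*$ and $\cN_v=\#\{i:X_i>v\}$, with compensator $A_v$. By \eqref{eq:A}, $\|A_v\|_{L^m}\le CN_p(\mu)v^{-p}$. Therefore
\begin{equation}\label{eq:twice}
\E[(\cN_v-1)_+]\le\E[A_v;\cN_v\ge1]\le\|A_v\|_{L^m}^{2-1/m}=o(N_p(\mu)v^{-p}).
\end{equation}
Put $\xi_s(y)=\varphi(s,y)/\hat\mu(y)$ and $v_y=v/\hat\mu(y)$, and note that $v_y\to\infty$ uniformly in $y$. Rescaling time,
\[
v^p\,\E[\cN_v]=\int\hat\mu(y)^p\int_0^{v_y^p/2}\E\Bigl[\ov\la\Bigl((2\pi s)^{d/2}\big/\xi_{1-sv_y^{-p}}(y)\Bigr)\Bigr]\,\dd s\,\dd y .
\]
The inner integrand is at most $C(s^{-\vt d/2}\wedge s^{-b'd/2})$, which is integrable. The map $(t,y)\mapsto u(0,0;t,y)$ is continuous in $L^1$ for $t>0$, as one sees by splitting \eqref{eq:chain} at the last atom. Together with the Gaussian bound, this gives $\xi_s(y)-\xi_1(y)\to0$ in $L^1$ as $s\uparrow1$, uniformly in $y$ and $\mu$.

Since $\ov\la$ is monotone, we can sandwich $\xi_s$ between $(\xi_1\pm\eps)_+$, outside an event whose contribution is small by H\"older's inequality. Using $\int_0^\infty\ov\la((2\pi s)^{d/2}/x)\,\dd s=m_px^p/(2\pi)$, we obtain
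\begin{equation}\label{eq:EN}
v^p\,\E[\cN_v]=\frac{m_p}{2\pi}\,\E\int(\mu Z_1)(y)^p\,\dd y+o(N_p(\mu)).
\end{equation}
If $\cN_v\ge1$, then $\sup\mu Z_1>v$. With \eqref{eq:twice} this gives the lower bound. Conversely, if $\sup\mu Z_1>v$, then $\cN_{(1-\delta)v}\ge1$, or $\cN_{\eps v}\ge2$, or $I_k+\Sigma_k(\eps v)>\delta v$ for some $k$. By \eqref{eq:twice} and \eqref{eq:smallsum}, the last two events have probability at most $CN_p(\mu)v^{-p}(\delta^{-r}\eps^{r-p}+o(1))$. Apply \eqref{eq:EN} to the first event, and let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Let $\mathbb S$ be $\Z^d$ or $\R^d$. Let $B^\pm$ be as in the proof of Theorem~\ref{thm:tail}, and define $Y^D$ from $u^D$, where $D$ is the interior of $B^+$. We first show that
\begin{equation}\label{eq:local}
\P\Bigl(\sup_{B\cap\mathbb S}(Y-Y^D)(t,\cdot)+\sup_{\mathbb S\setminus B}\bone_{B^-}Z_t>e^{-t^{5/4}}\Bigr)\le e^{-ct^{3/2}} .
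\end{equation}
For $\mathbb S=\Z^d$ this follows from first moments, since $r_t^2/t\ge t^{3/2}$. For $\mathbb S=\R^d$, split the chains at their last atom in $(0,t)$. Apart from a deterministic term of size $e^{-ct^{3/2}}$, the difference $(Y-Y^D)(t,x)$ is at most
\[
\sum_{\tau_i<t}\zeta_i\Bigl[(Y-Y^D)(\tau_i,\eta_i)\,g+Y(\tau_i,\eta_i)\,(g-g^D)\Bigr],
\]
where the kernels run from $(\tau_i,\eta_i)$ to $(t,x)$. Take the supremum over a unit cube, and bound the $\vt$th moment using subadditivity and $\E[X^\vt]\le\E[X]^\vt$.

If $\eta_i$ is within $r_t/2$ of $B$, then $Y-Y^D$ has mean at most $e^{-ct^{3/2}}$ there. Otherwise $g\le g^{1/2}e^{-ct^{3/2}}$. In both cases $g-g^D\le g^{1/2}e^{-ct^{3/2}}$. The remaining integrals are polynomial in $t$, because $\vt<p_*$. The second supremum in \eqref{eq:local} is treated in the same way, and there the Gaussian factor also makes the sum over unit cubes converge. This proves \eqref{eq:local}.

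Since $Y^D(t,\cdot)\le\bone_{B^+}Z_t$ and $\bone_{B^-}Z_t\le Y(t,\cdot)$, it suffices by \eqref{eq:local} to prove the three formulas for $\sup_{\mathbb S}\bone_{B^\pm}Z_t$. We write $B$ for $B^\pm$. Parts (i) and (ii) follow from Lemmas~\ref{lem:LLT} and \ref{lem:spike} (i) and from \eqref{eq:h}. The constant is $e^{-\ga}h\,\pi(F)/(p\sqrt{2\pi\ga''})$, where $F(\mu)=\E[(\sup_{\mathbb S}\mu Z_1)^p]$.

For (iii) let $p=p_*$, $\mu'=\bone_BZ_{t-1}$ and $F(\mu)=\E\int(\mu Z_1)(y)^p\,\dd y$. Apply \eqref{eq:gap} with $\xi$ of order $t^{-1/2}$. It shows that $(\log\|\mu'\|-\ga't)/\sqrt{\ga''t}$ is asymptotically standard normal, both under the law weighted by $F(\mu')$ and under the law weighted by $N_p(\mu')$. Furthermore, \eqref{eq:h} gives
\[
\E[N_p(\mu')]\asymp\E[F(\mu')]\sim|B|\,\E[Y(t,0)^p].
\]
Condition on $\mu'$, and split $v^p\P(\sup\mu'Z_1>v)$ into three parts. On $\{\|\mu'\|\le v/K\}$ with $K$ large, use Lemma~\ref{lem:spike} (ii). This part yields the claimed expression as $t\to\infty$ and then $K\to\infty$. On $\{v/K<\|\mu'\|\le Kv\}$, use Lemma~\ref{lem:spike} (i). This part is $o(\E[N_p(\mu')])$ by the normal limit. On $\{\|\mu'\|>Kv\}$, use $v^p\le K^{-p}N_p(\mu')$.
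\end{proof}

\subsection{Proofs for Section \ref{sect:growth}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case let $M$ be the relevant maximum, let $v_t$ be the threshold in the statement, and let $e^{-\Theta}$ be the claimed limit. Theorem~\ref{thm:sup}, together with Theorem~\ref{thm:moments} in case (iii), gives
\begin{equation}\label{eq:block}
\P\bigl(M(t,B)>v_t(1+o(1))\bigr)\sim\Theta\,|B|/|B_t|
\end{equation}
for cubes $B$ of side $\lceil t^2\rceil$ or $\lceil t^{3/2}\rceil$. In case (iii) we have used that $\log v_t-\ga'(p_*)t=\frac d2(\log|B_t|-\rho_*t)+\log v$.

Pack $B_t$ with $n\sim|B_t|/t^{2d}$ cubes $B_j$ of side $\lceil t^2\rceil$, separated by corridors of width $\lceil t^{3/2}\rceil$. The rest of $B_t$ can be covered by cubes of side $\lceil t^{3/2}\rceil$ with total volume $o(|B_t|)$. By \eqref{eq:block}, the probability that $Y(t,\cdot)$ exceeds $v_t$ there tends to $0$.

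On each $B_j$ replace $Y$ by $Y^{D_j}$, where $D_j$ is the interior of $B_j^+$. Since $n$ and $v_t^{\pm1}$ are $e^{O(t)}$, \eqref{eq:local} shows that, with probability tending to $1$, this changes every maximum by $o(v_t)$. The boxes $D_j$ are disjoint, so the new maxima are independent. By \eqref{eq:block} and \eqref{eq:local}, each of them exceeds $v_t(1+o(1))$ with probability $(\Theta+o(1))/n$. Hence $\P(M(t,B_t)\le v_t)\to e^{-\Theta}$.
\end{proof}

\end{document}
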